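# Barriers to flipping of the double pendulum over finite and infinite times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parker, Goluskin and Vasil used sum-of-squares programs to find positions from which a double pendulum, released at rest, does not flip before time 6. We strengthen their result in two ways. First, we remove the time limit. Energy conservation forbids flipping only below one third of the energy of the upright position, but we prove that some release never flips at every energy up to the upright one. Second, we prove that their method converges on each finite time window. With the degree in the state variables held at six, the area it misses decays exponentially as the degree in time and the subdivision depth increase. Neither proof uses a computer.

> **A double pendulum dropped from high up usually tumbles. This paper proves that at every height there is a way to drop it so that its rods never cross. It also proves that polynomial optimization can recover all but an exponentially small part of the set of drops that avoid crossing for a given time.**

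## I. Introduction

A barrier function shows that trajectories from one set avoid another by satisfying pointwise inequalities on phase space. For polynomial equations, such functions can be sought using sum-of-squares (SOS) programs. Parker, Goluskin and Vasil [1] applied this approach to the double pendulum with unit masses and lengths. They covered the plane of stationary initial positions with ovals, subdivided where no barrier was found, and certified much of the set that does not flip before $T=6$. Their result concerns one finite time window, and they left convergence of the method unproved.

For infinite times, the only guarantee we know of is energetic. Releases have energies in $[0,6]$ and a flip requires energy at least 2, so an almond-shaped region of positions never flips [1,2]. Variational methods give periodic orbits with rest points at higher energies [3], but they do not control the angle between the rods. Numerical studies have followed normal modes of a related pendulum to the upright position [4], and have examined saddle transport [5] and flip rates [6]. Our first result is that never-flipping releases exist at every energy in $[0,6]$.

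The proof uses Ważewski's principle [7], which has produced non-falling motions of inverted pendulums [8]. We combine it with the standard reflection argument for periodic orbits, used for instance in Ref. [9]. The principle does not apply directly to the set of unflipped positions, because trajectories can graze its boundary from inside. The main work is to construct smaller domains where this cannot happen.

For finite times, converse theorems for barrier functions are known in various settings [10]. Related SOS methods converge in measure [11], and algebraic rates have been proved for several SOS hierarchies [12]. Our second result is an exponential rate for the method of Ref. [1], at the spatial degree used there. The barriers are quadratic funnels around approximate trajectories, an idea taken from Ref. [13]. Analytic approximation has also been used to bound the degrees of static positivity certificates [14].

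Section II gives the equations, the topological argument and the SOS program. Section III states and proves the two results, and Section IV describes what remains open.

## II. Problem formulation

### A. Equations governing the double pendulum

Let $\theta=(\theta_1,\theta_2)\in\mathbb R^2$ be the angles of the rods from the downward vertical, with $\omega=\dot\theta$ and $\varphi=\theta_2-\theta_1$. We abbreviate
$$c_1=\cos\theta_1,\quad s_1=\sin\theta_1,\quad y=\sin\theta_2,\quad c=\cos\varphi,\quad s=\sin\varphi,$$
and set $D=1+s^2$ and $\kappa=s/D$. The equations of motion are
$$\dot\omega_1=\tau_2s-s_1,\qquad \dot\omega_2=-\tau_1s,\tag{1}$$
with tensions
$$\tau_1=\frac{2\omega_1^2+c\omega_2^2+2c_1}{D},\qquad \tau_2=\frac{\omega_2^2+c\omega_1^2+cc_1}{D}.$$
They imply
$$\ddot s_1=-\tau_1s_1+\tau_2y,\qquad \ddot y=\tau_1s_1-2\tau_2y,\tag{2}$$
and they conserve $E=K+U$, where
$$K(\omega)=\omega_1^2+c\omega_1\omega_2+\tfrac12\omega_2^2,\qquad U=3-2c_1-\cos\theta_2.$$

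The angular momentum $p(\omega)=(2+c)\omega_1+(1+c)\omega_2$ obeys $\dot p=-2s_1-y$. Define $I=3+2c$ and $\psi=\theta_1+a(\varphi)$, where for $|\varphi|<\pi$
$$a(\varphi)=\int_0^\varphi\frac{1+c}{I}\,d\varphi=\frac\varphi2-\frac1{\sqrt5}\arctan\frac{\tan(\varphi/2)}{\sqrt5},$$
and the integral defines $a$ elsewhere. Then
$$p=I\dot\psi,\qquad 2K=I\dot\psi^2+D\dot\varphi^2/I.\tag{3}$$

### B. Definition of the non-flipping sets

As in Ref. [1], a flip occurs when $c=-1$. The *release* from $\theta$ is the trajectory starting there with $\omega=0$, so its energy is $U(\theta)$. Let $\mathcal N_T$ be the set of positions whose release does not flip during $[0,T]$, and let $\mathcal N_\infty=\bigcap_T\mathcal N_T$. We write $O=(0,0)$ and fix $E_*=2.69$.

### C. Barrier curve method

Let $J$ be either $(0,E_*]$ or $[E_*,6)$. Let $\Omega\subset\{|\varphi|<\pi\}$ be the interior of a simple closed curve through $O$ and a point $Q$ with $U(Q)=6$. Removing $O$ and $Q$ splits the curve into two arcs $\Gamma_\pm$.

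Call $P\in\Gamma_\pm$ an *exit point* if there is a smooth function $b$, zero at $P$ and positive in $\Omega$ near $P$, with the following property. Each state at $P$ with $E\in J$ and $\dot b=0$ satisfies one of these conditions:

1. $\ddot b<0$.
2. $\omega\ne0$, $\ddot b=0$ and $\dddot b\ne0$.
3. The state is an equilibrium, and releases from points of $\overline\Omega$ tending to $P$ first meet $\partial\Omega$ at points tending to $P$.

**Lemma.** *Suppose all points of $\Gamma_\pm$ are exit points. Then $\mathcal N_\infty$ contains a compact connected set joining the level $U=E_*$ to $O$ if $J=(0,E_*]$, or to $Q$ if $J=[E_*,6)$.*

*Proof.* Let $\Omega_J=\overline\Omega\cap\{U\in J\}$. Let $S_\pm\subset\Omega_J$ consist of the positions whose release first meets $\partial\Omega$ in $\Gamma_\pm$, possibly at time zero. These two sets are disjoint.

They are also open in $\Omega_J$. A trajectory arriving at an exit point from $\Omega$ cannot have $\dot b=0$ and $\ddot b<0$, since $b$ was positive just before. So either $\dot b<0$ or condition 2 holds, and $b$ changes sign. A release from an exit point also leaves $\overline\Omega$ at once, unless condition 3 applies. By continuous dependence, or by condition 3, nearby releases first meet $\partial\Omega$ at nearby points.

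Thus $Z=\Omega_J\setminus(S_+\cup S_-)$ is closed in $\Omega_J$. A release from $Z$ lacks the energy to reach $Q$, so it either stays in $\Omega$ forever or first meets $\partial\Omega$ at $O$, at some time $t_0$. In the second case, symmetry and uniqueness give
$$\theta(-t)=\theta(t),\qquad \theta(t_0+t)=-\theta(t_0-t).$$
The motion is then periodic and confined to $\Omega\cup\{O\}\cup(-\Omega)$. In both cases it never flips, so $Z\subset\mathcal N_\infty$.

We finish with two standard topological facts [15]. First, if a compact subset of a closed disc contains two boundary points and meets every path between the two complementary boundary arcs, then one of its components contains both points. This applies to
$$Z\cup\big(\overline\Omega\cap\{U\notin\operatorname{int}J\}\big),$$
because a path from $\Gamma_-$ to $\Gamma_+$ avoiding this set would be disconnected by $S_\pm$. Hence some component contains $O$ and $Q$.

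Second, in a compact connected metric space, the closure of each component of a proper open subset meets the boundary of that subset. Apply this within the component just found, to the piece of $\{U<E_*\}$ containing $O$, or of $\{U>E_*\}$ containing $Q$. Its closure reaches $U=E_*$ and consists of points of $Z$ and hanging or upright equilibria. ∎

To check condition 1, parametrize a boundary curve with tangent $v=(v_1,v_2)$ and $\Omega$ on its left. Choose $b$ to vanish on the curve with $\nabla b=(-v_2,v_1)$. If $\dot b=0$, then $\omega=\mu v$ with $\mu^2=(E-U)/K(v)$, and (1) gives
$$-\ddot b=\mu^2A+B,\tag{4}$$
where
$$\begin{aligned}A&=v_1v_2'-v_2v_1'+\kappa\,(2v_1^3+cv_1^2v_2+cv_1v_2^2+v_2^3),\\ B&=\kappa c_1(2v_1+cv_2)-s_1v_2.\end{aligned}$$
Gravity enters only through $B$, so $A=0$ on the path of any motion without gravity. At a corner with interior angle less than $\pi$, the function $b$ of either adjacent curve may be used.

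### D. Sum-of-squares program and initial sets

Let $\mathbf x=(\omega_1,\omega_2,c_1,c,s_1,s)$. Equation (1) and the derivatives of the four trigonometric variables form a system $D\dot{\mathbf x}=\mathbf F(\mathbf x)$. Here $\mathbf F$ is a polynomial of degree four that is at most quadratic in $\omega$. The energy is also polynomial, since $\cos\theta_2=c_1c-s_1s$.

Fix a stationary state $\mathbf x^0$, a radius $R$ and an energy bound $E_u\le6$. Define
$$h_1=c_1^2+s_1^2-1,\qquad h_2=c^2+s^2-1,\qquad h_3=1+c,$$
$$g_1=t(T-t),\qquad g_2=E_u-E,\qquad g_3=R^2-|\mathbf x-\mathbf x^0|^2+|\omega|^2.$$
For a fixed $\epsilon>0$, the program of Ref. [1] seeks polynomials $V,\rho_i$ and SOS polynomials $\sigma_i$ such that
$$DV_t+\mathbf F\cdot\nabla V-D(h_1\rho_1+h_2\rho_2+g_1\sigma_1+g_2\sigma_2),\tag{5a}$$
$$V|_{t=0}-\epsilon-\omega_1^2\rho_3-\omega_2^2\rho_4-g_3\sigma_3,\tag{5b}$$
$$-V-h_1\rho_5-h_2\rho_6-h_3\rho_7-g_1\sigma_4-g_2\sigma_5\tag{5c}$$
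are SOS. If $E_u$ bounds $U$ on the oval $g_3\ge0$, feasibility shows that the oval lies in $\mathcal N_T$. Reference [1] pairs each oval with its mirror image to save cost, while we treat one at a time.

The method starts from a grid of rectangles in $[-\pi,\pi]^2$. It tests the smallest concentric oval covering each rectangle, and it quarters the rectangle if the test fails.

## III. Analytical results

### A. Infinite time horizon

**Theorem 1.** *For every $E\in[0,6]$, some release of energy $E$ never flips. More precisely, $\mathcal N_\infty$ contains a compact connected set joining $O$ to the level $U=E_*$, and another joining that level to $(\pi,\pi)$.*

We prove this by constructing one domain for each choice of $J$ in the lemma. Decimal bounds are rounded in the safe direction.

### B. Barriers for low energies

Let $J=(0,E_*]$, and let $\Omega$ be the quadrilateral with vertices
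$$O,\qquad(-2\pi/5,\,3\pi/5),\qquad(-\pi,0),\qquad Q=(-\pi,-\pi).$$
On its second and third sides $U\ge3-\cos(2\pi/5)>E_*$, so there is nothing to check. On the fourth side, $v=(1,1)$ gives $A=0$ and $B=-s_1>0$.

On the first side $v=(-2,3)$ and $0<\varphi<\pi$, so
$$A=\kappa(11-6c)>0,\qquad B=3c_1\left[\tan\tfrac{2\varphi}5-\kappa\left(\tfrac43-c\right)\right].$$
For $\varphi\le\pi/3$, the classical inequality $\varphi>3s/(2+c)$ reduces $B>0$ to $10c-3c^2\ge4$, which holds for $c\in[\frac12,1]$.

For $\varphi\ge\pi/3$, since $\kappa\le\frac12$, it suffices that $\tan(2\varphi/5)+c/2-2/3>0$. This function exceeds $0.028$ at $\pi/3$. Its derivative is at least $-0.1$ on $[\pi/3,1.2]$ and positive afterwards, so it stays positive. The lemma now gives the first connected set.

### C. Barriers for high energies: the lower boundary

Let $J=[E_*,6)$ and $Q=(\pi,\pi)$. The arc $\Gamma_-$ runs from $O$ to $Q$ in three pieces.

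**The arch.** The first piece is the path of the gravity-free motion from $O$ with $K=\frac12$, $p=\sqrt3$ and $\dot\varphi>0$. By (3), $\varphi$ rises to $\pi/2$ and returns to zero, while $\psi$ increases with
$$\left|\frac{d\psi}{d\varphi}\right|=\frac{f(c)}{\sqrt c},\qquad f(c)=\frac{\sqrt{3-1.5c^2}}{3+2c}.$$
On $[0,1]$ we have
$$(5-3c)/9\le f(c)\le0.58-0.33c.\tag{6}$$
The lower bound follows from
$$\sqrt{3-1.5c^2}\ge1.73-0.51c^2\ge(15+c-6c^2)/9,$$
where the first step uses concavity in $c^2$ and the second is a quadratic inequality. The upper bound follows from this identity, in which $\bar c=1-c$:
$$\begin{aligned}&(3+2c)^2(0.58-0.33c)^2-3+1.5c^2\\&\quad=0.0276\bar c^4+0.702c\bar c^3+1.1725c^2\bar c^2+0.125c^3\bar c+0.0625c^4.\end{aligned}$$

Let $\theta_m$ be the value of $\theta_1$ where $\varphi=\pi/2$, and let $(\theta_d,\theta_d)$ be the endpoint of the arch. The beta integrals of $c^{-1/2}$ and $c^{1/2}$ over $[0,\pi/2]$ are $2.62205\ldots$ and $1.19814\ldots$, and $a(\pi/2)=0.5973\ldots$. Integrating (6) therefore gives
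$$0<\theta_m<0.53,\qquad 2\pi/3<\theta_d<2.251.\tag{7}$$
Along the arch $A=0$ and $p(v)^2=6K(v)$. We show that $B>0$ except at $O$.

*Rising half.* Here $\theta_2$ increases, so take $v=(r,1)$. Then $B=\kappa c_1(2r+c)-s_1$, and $r=1$ at the top. The quantity $2r+c$ cannot vanish, since $p^2=6K$ would then give $D=6$. It is therefore positive, and $B>0$ wherever $\theta_1\le0$.

The slope $r$ is initially negative, and $p^2=6K$ shows that it vanishes only at $c=\sqrt3-1$. At that point $\theta_1<0$. Beyond it $\kappa\ge0.465$, and $A=0$ gives
$$r'=\kappa(1+cr+cr^2+2r^3)\ge0.465.$$
Hence $\theta_1\le\min(1.08r^2,0.53)\le0.76r$. Where $\theta_1>0$, it follows that
$$\tan\theta_1\le1.11\theta_1<0.93r\le\kappa(2r+c),$$
so again $B>0$.

*Falling half.* Here $\theta_1$ increases, so take $v=(1,q)$, starting from $q=1$. Then
$$q'=-\kappa\,[2+cq+q^2(c+q)],\qquad B=Wc_1-qs_1,$$
where $W=\kappa(2+cq)$. We have $c+q>0$ throughout, since its vanishing would give $D=3$. Thus $q'\le-W\le0$.

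The slope $q$ vanishes at $c=\sqrt6-2$. Up to that point $W\ge2\kappa\ge0.993$, so
$$\theta_1\le0.53+\frac{1-q}{0.993}<\frac\pi2-\frac q{0.993}.$$
This gives $\cot\theta_1>q/0.993$ and hence $B>0$. The value $\theta_f$ of $\theta_1$ at $q=0$ satisfies the sharper bound
$$\theta_f\le0.53+\frac1{0.993}\int_0^1\frac{dq}{1+q^3/2}<1.44,$$
because the integrand is at most $1-q^3/2+q^6/4-q^9/12$.

After that point $q<0$, and both factors of $W$ decrease. Integrating $q'\le-W$ gives $-q\ge W(\theta_1-\theta_f)$. If $\theta_1\le\pi/2$, then $B>0$ immediately. Otherwise $\xi=\theta_1-\pi/2$ lies in $(0,0.681)$ by (7), so
$$\tan\xi<\xi+0.13<\theta_1-\theta_f.$$
Therefore $B=(-q-W\tan\xi)\cos\xi>0$. This includes the endpoint, where $W=0$ and $q<0$.

**The tail.** From $(\theta_d,\theta_d)$, follow the curve
$$\frac{d\theta_2}{d\theta_1}=q=\frac{2(1-c)}{2-c}.$$
Along it $d\varphi/d\theta_1=-c/(2-c)$. Reaching $c=2/3$ would require $\theta_1$ to increase by
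$$2\log\frac{3+\sqrt5}2-\arccos\frac23>1.08>\pi-\theta_d.$$
The curve therefore reaches $\theta_1=\pi$ with $c>2/3$, and we stop it there.

After the initial point, $2\pi/3<\theta_2<\theta_1\le\pi$, so $2(y-s_1)\ge|\varphi|\ge|s|$. Substitution in (4) gives
$$(2-c)(\mu^2A+B)=3sq\mu^2+2(y-s_1)\ge|s|(1-3q\mu^2).$$
Also,
$$q\mu^2\le\frac{q}{1+cq}\,(3+2c_1+\cos\theta_2).$$
If $|\varphi|\le\pi/6$, the two factors are at most $0.2$ and $1.5$. Otherwise $\theta_1>5\pi/6$, and they are at most $3/8$ and $5/2-\sqrt3$. In both cases $q\mu^2<1/3$, so condition 1 holds.

**The vertical segment.** Finally, follow $\theta_1=\pi$ up to $Q$. With $v=(0,1)$ we have $\kappa<0$ and $\mu^2\le2(1-c)<c$. Thus $\mu^2A+B=\kappa(\mu^2-c)>0$.

Both corners of $\Gamma_-$ turn left, and each is covered by the piece ending there.

### D. Barriers for high energies: the upper boundary

The arc $\Gamma_+$ returns from $Q$ to $O$ along five pieces, where $k=\sin1$:

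- (i) The diagonal $\varphi=0$, up to $\theta_1=\pi+a(\pi)$.
- (ii) The curve $\psi=\pi+a(\pi)$, up to $(\pi,2\pi)$.
- (iii) The line $\varphi=\pi$, down to $(0,\pi)$.
- (iv) The curve $\theta_1=-\sin\theta_2$, down to $(-1,\pi/2)$.
- (v) The curve $\theta_1=-\arcsin(k\sin\theta_2)$, down to $O$.

Only (iv) and (v) could meet $\Gamma_-$, and only where the arch has $\theta_1<0$. At such points of the arch, $\theta_2<\pi/2$, and $\theta_1>-\theta_2/2$ because $2r+c>0$. On (v), however, $-\theta_1\ge2k\theta_2/\pi>\theta_2/2$. The closed curve is therefore simple. Its interior $\Omega$ lies on its left and within $|\varphi|<\pi$.

**Pieces (i) and (ii).** On (i), including the left-turning corner at its end, $A=0$ and $B=-s_1>0$. On (ii), take $b=\pi+a(\pi)-\psi$. When $\dot b=0$, equation (3) gives $\ddot b=(2s_1+y)/I$. This is negative before the endpoint, since both angles lie in $(\pi,2\pi)$.

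**Piece (iii).** Take $b=\pi-\varphi$, so that
$$\ddot b=(\tau_1+\tau_2)\sin b-s_1.\tag{8}$$
Between the endpoints, $\ddot b=-s_1<0$. At an endpoint, a moving state with $\dot b=0$ has $\ddot b=0$ and $\dddot b=-c_1\omega_1\ne0$, so condition 2 holds.

The equilibrium $(0,\pi)$ has energy $2\notin J$, which leaves the equilibrium $(\pi,2\pi)$. There $\tau_1+\tau_2=-1$. Nearby points of $\overline\Omega$ satisfy $\theta_1-\pi\le a(\pi)-a(\varphi)=O(b^3)$. For states near this equilibrium with positions in $\overline\Omega$, equation (8) therefore gives $\ddot b\le-b/2$. By Sturm comparison, a sufficiently close release meets $\partial\Omega$ within time $\pi/\sqrt2$. It stays near the equilibrium during that time, which proves condition 3.

**Piece (iv).** Put $r=-\cos\theta_2\in[0,1)$ and $v=-(r,1)$. Then $y^2+r^2=1$, and (4) is positive if
$$(E-U)\,[\,y-\kappa(1+cr+cr^2+2r^3)\,]>K(v)\,[\,\sin y+\kappa(2r+c)\cos y\,].\tag{9}$$

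We first bound $\beta=\pi-\varphi=\arcsin y-y$. The function
$$(\tfrac\pi2-1)(1-\cos\xi)\sin\xi-\xi+\sin\xi$$
vanishes at $0$ and $\pi/2$. Its derivative is $(1-\cos\xi)[(\frac\pi2-1)(1+2\cos\xi)-1]$, which changes sign once, from positive to negative. The function is thus nonnegative, and taking $\xi=\arcsin y$ gives
$$0<\kappa\le\beta\le0.571(1-r)y,\qquad c\le-0.84,\qquad1+c\le0.17(1-r).\tag{10}$$
Consequently,
$$E-U\ge2\cos y-r-0.31\ge0.69-r(1-r),$$
$$K(v)\le0.5-0.83r(1-r)\le0.725(E-U).$$

The right-hand bracket in (9) is positive, since $\sin y\ge0.84y>\kappa$. It therefore suffices to prove $y-0.725\sin y>\kappa H$, where
$$H=1+cr+cr^2+2r^3+0.725(2r+c)\cos y.$$
Taylor's theorem gives $y-0.725\sin y\ge(0.389-0.114r^2)y$. There are two cases.

- If $r\le0.42$, then (10) and $\cos y\ge0.54$ give $H\le0.672$. Hence $\kappa H\le0.384(1-r)y$, which suffices.
- If $r\ge0.42$, then $H\le0.391+0.61r-0.84r^2+2r^3\le2.2r$, where the last step follows from convexity on $[0.42,1]$. Hence $\kappa H\le1.257r(1-r)y$. This suffices because $1.143r^2-1.257r+0.389$ has negative discriminant.

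The junction with (v) is also covered. Indeed, convexity gives $\arcsin(ky)\le y$ on $[0,1]$, so $b=\theta_1+\sin\theta_2$ is positive in $\Omega$ near that point.

**Piece (v).** Take $b=s_1+ky$. On this piece, (2) gives
$$\ddot b=-(2k-1)\,y\,(\tau_2-\lambda\tau_1),\qquad\lambda=\frac{k(1-k)}{2k-1}<0.2.$$
We must therefore show positivity of
$$D(\tau_2-\lambda\tau_1)=(1-\lambda c)\omega_2^2-(2\lambda-c)(\omega_1^2+c_1).\tag{11}$$

Tangency means $\omega_1=-u\omega_2$, where $u=k\cos\theta_2/c_1\in[0,k]$. The identity $c_1^2(1-u^2)=1-k^2$ gives
$$c=-k+\frac{\nu u}{1-u},\qquad\nu=\frac{1-k^2}k.$$
By the arithmetic–geometric mean inequality,
$$u-c\le k+(1-\sqrt\nu)^2<1.02.$$
Since $c_1\ge\cos1$ and $E-U\ge2c_1+\cos\theta_2-0.31$, we obtain
$$\frac{\omega_2^2}{c_1}=\frac{E-U}{c_1(u^2-cu+\frac12)}\ge\frac{1.42+1.18u}{0.5+1.02u}>1.7.$$

If $c\ge2\lambda$, then (11) is clearly positive. Otherwise it is at least
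$$\omega_2^2\left[0.92-(1.42-u)(u^2+1/1.7)\right].$$
This is positive, because
$$(1.42-u)(1+1.7u^2)=1.42-u(1-2.414u+1.7u^2)\le1.42<0.92\times1.7.$$

All points of $\Gamma_\pm$ are thus exit points. The lemma gives the second connected set, and $U$ takes every value in $[0,6]$ on the union of the two sets. This proves Theorem 1. ∎

### E. Convergence on finite time horizons

**Theorem 2.** *There is an absolute constant $C$ with the following property. Let $T\ge1$ and $0<\delta\le1$, and suppose the release from $\mathbf x^0$ has $1+c\ge\delta$ on $[0,T]$. If*
$$R\le\delta e^{-CT},\qquad d\ge CT\,[\,T+\log(1/\delta)\,],$$
*then (5) is feasible with $V$ quadratic in $\mathbf x$, and with all tunable polynomials of degree at most six in $\mathbf x$ and at most $d$ in $t$.*

*With these degrees and $d$ levels of subdivision, the uncertified part of $\mathcal N_T\cap[-\pi,\pi]^2$ has area at most $C_Te^{-d/C_T}$, where $C_T$ depends only on $T$ and the starting grid.*

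*Proof.* Let $\mathcal M$ be the cone of polynomials
$$\sigma_0+D(h_1\rho_1+h_2\rho_2+g_1\sigma_1+g_2\sigma_2),$$
with each $\sigma_i$ SOS. It is closed under multiplication by SOS polynomials. By the Markov–Lukács theorem [16], a polynomial $u(t)\ge0$ on $[0,T]$ equals $\sigma+g_1\sigma'$, with $\sigma,\sigma'$ SOS of degree at most $\deg u+1$. In particular, $Du\in\mathcal M$.

*Bounds on monomials.* The energy satisfies the polynomial identities
$$\begin{aligned}K&=(\omega_1+\tfrac12c\omega_2)^2+\tfrac14\omega_2^2(D-h_2)=\tfrac12(\omega_2+c\omega_1)^2+\tfrac12\omega_1^2(D-h_2),\\U&=(1-c_1)^2+s_1^2+\tfrac12(c_1-c)^2+\tfrac12(s_1+s)^2-\tfrac32h_1-\tfrac12h_2.\end{aligned}$$
Taking the three expressions with weights 4, 2 and 6 gives
$$38-|\mathbf x|^2=\sigma+6g_2+h_1\rho+h_2\rho',$$
with $\sigma$ SOS and $\rho,\rho'$ at most quadratic. Multiplying by $D(40+|\mathbf x|^2)$ shows that $D[39^2-(1+|\mathbf x|^2)^2]\in\mathcal M$.

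If $m$ is a monomial of degree at most two, then $(1+|\mathbf x|^2)^2-m^2$ is SOS. Also $m^2-(cm)^2=(sm)^2-h_2m^2$, and likewise for the other trigonometric variables. Hence, for every monomial $m$ of degree at most three that is at most quadratic in $\omega$,
$$39^2D-m^2\in\mathcal M,\tag{12}$$
with multipliers of degree at most four.

Now let $z_i,z_j$ be affine in $\mathbf x$, and let $u(t)$ be a polynomial with $|u|\le1$ on $[0,T]$. Then
$$\begin{aligned}&2umz_iz_j+Dz_i^2+39^2Dz_j^2\\&\quad=(uz_i+mz_j)^2+[D(1-u^2)+s^2u^2]z_i^2+(39^2D-m^2)z_j^2\end{aligned}\tag{13}$$
belongs to $\mathcal M$, with multipliers of degree at most six in $\mathbf x$.

*An approximate trajectory.* All releases stay in one compact set, near which $\mathbf F/D$ is holomorphic. The solution $\mathbf x(t)$ therefore extends holomorphically to a complex strip about the real axis, with absolute width and bound.

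Set $\eta=\delta e^{-C_1T}$, with $C_1$ to be chosen. By Bernstein's theorem [16], a holomorphic function bounded by $M$ in the Bernstein ellipse of parameter $\varrho$ has degree-$n$ approximations with error at most $2M\varrho^{-n}/(\varrho-1)$. Apply this to $\dot{\mathbf x}$ on $[0,T]$, with $\varrho-1$ proportional to $1/T$, and integrate. We obtain a polynomial curve $\gamma$ of degree $O(T\log(T/\eta))$ such that
$$\gamma(0)=\mathbf x^0,\qquad|\gamma-\mathbf x|\le\eta,\qquad|\dot\gamma-\dot{\mathbf x}|\le\eta\quad\text{on }[0,T].$$
Its residual $\mathbf e(t)=\mathbf F(\gamma)-D(\gamma)\dot\gamma$ satisfies $|\mathbf e|\le C_2\eta$, with $C_2$ absolute.

Regard $\mathbf x$ as a free variable again, and put $\mathbf z=\mathbf x-\gamma(t)$. Then
$$\mathbf F-D\dot\gamma-\mathbf e=[\mathbf F(\mathbf x)-\mathbf F(\gamma)]-[D(\mathbf x)-D(\gamma)]\dot\gamma.$$
Telescoping each monomial writes every component as a fixed number of terms $u(t)m(\mathbf x)z_j$. Each $u$ is bounded by an absolute constant, and each $m$ is covered by (12). Summing scaled copies of (13) gives an absolute constant $L$ such that
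$$G=LD|\mathbf z|^2-2\mathbf z\cdot(\mathbf F-D\dot\gamma-\mathbf e)\in\mathcal M.$$

*The barrier function.* Let $\ell$ be the least even integer with $\ell\ge2(L+1)T$, and define
$$w=(2-t/T)^\ell,\qquad\alpha=2^\ell\eta^2(2+C_2^2t),\qquad V=\alpha-w|\mathbf z|^2.$$
The polynomial $w$ is a square. On $[0,T]$ we have $w\ge1$, $-\dot w\ge(L+1)w$ and $\dot\alpha\ge w|\mathbf e|^2$. Direct expansion gives
$$\begin{aligned}DV_t+\mathbf F\cdot\nabla V={}&wG+w\left[|\mathbf z-\mathbf e|^2+s^2(|\mathbf z|^2+|\mathbf e|^2)\right]\\&+D\,[-\dot w-(L+1)w]\,|\mathbf z|^2+D\,[\dot\alpha-w|\mathbf e|^2].\end{aligned}$$
Each term lies in $\mathcal M$, which gives (5a).

At time zero, $V=2^\ell(2\eta^2-R^2-|\omega|^2+g_3)$. For $R\le\eta$ this gives (5b) with $\epsilon=2^\ell\eta^2$, and rescaling gives any other $\epsilon$.

For (5c), let $\gamma_c$ be the component of $\gamma$ approximating $c$. Then $-V$ is the sum of an SOS polynomial, a multiple of $h_3$, and $w(1+\gamma_c)^2-\alpha$. Choose the absolute constant $C_1$ so large that $\eta\le\delta/2$ and $\alpha\le\delta^2/4$ on $[0,T]$. The last polynomial is then nonnegative there, so the Markov–Lukács theorem gives (5c).

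All degrees in $t$ are $O(\deg\gamma+\ell)$. This proves the first assertion, and we may take $C\ge2$.

*The missing area.* On $[-\pi,\pi]^2$, let $\Delta(\theta)$ be the minimum of $1+c$ over $[0,T]$ along the release from $\theta$. This function is Lipschitz and subanalytic, and it is positive exactly on $\mathcal N_T$. The Łojasiewicz inequality [17] gives
$$\Delta\ge\text{const}\cdot\operatorname{dist}(\theta,\{\Delta=0\})^j$$
for some $j$. The boundary of $\{\Delta=0\}$ is a compact subanalytic set of dimension at most one, so it is a finite union of points and arcs of finite length. Hence $\{0<\Delta<2\delta\}$ has area $O(\delta^{1/j})$.

Take $\delta=e^{T-d/(CT)}$ with $d$ large. Rectangles at depth $d$ have diameters and covering radii $O(2^{-d})=o(\delta)$. Any such rectangle containing a point with $\Delta\ge2\delta$ has $\Delta\ge\delta$ at its center. By the first assertion, it is certified unless one of its ancestors already was. The missing area is therefore $O(e^{-d/(jCT)})$, and enlarging $C_T$ covers small $d$. ∎

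## IV. Conclusions

Releases that never flip occur at all energies from 0 to 6, although energy conservation protects only those below 2. They include a connected family that reaches the upright position. On each finite time window, the subdivision method of Ref. [1] eventually certifies every non-flipping release, including those in thin filaments, without raising the degree in the state variables.

Theorem 1 does not show that $\mathcal N_\infty$ has positive area outside the almond, nor that its boundary is fractal. The proof of Theorem 2 shows that the boundary has finite length for each finite $T$, so fractal structure can arise only in the limit. The constants in Theorem 2 have not been optimized, and the number of SOS programs may grow exponentially with the subdivision depth.

## Data availability statement

No data were generated and no numerical experiments were performed.
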